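\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\go}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill {\small Q.E.D.} \par\medskip}
\newcommand{\proof}{\noindent \textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent \textsc{Proof of {#1}.} }

\begin{document}

\title{\textbf{Compositions of Pomeau-Manneville maps: \\
global-local mixing and its converse}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global-local mixing for time-dependent compositions of
Pomeau-Manneville maps whose indices $p_n \ge 1$ may change arbitrarily from
one step to the next. For a constant index, and for periodic or random
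compositions, we find the $L^1$ asymptotics of the evolved densities and deduce
the converse: a bounded observable decorrelates from the local observables
only if it is global. Two counterexamples mark the limits of these results.
\end{abstract}

\section{Introduction}

A Pomeau-Manneville map \cite{pm} is an expanding map of the unit interval with
full increasing branches, whose expansion degenerates at the fixed point 0,
where $T(x) = x + \kappa x^{p+1} + o(x^{p+1})$. The best known ones are the
\emph{classical PM maps} $x \mapsto x + x^{p+1}$ mod 1 and the \emph{LSV maps}
\cite{lsv}, equal to $x + 2^p x^{p+1}$ on $(0,\frac12]$ and to $2x-1$ on
$(\frac12,1]$. If the \emph{index} $p$ is at least 1, the absolutely continuous
invariant measure $\mu$ is infinite. Following Lenci \cite{l}, one then calls
$F \in L^\infty$ a global observable if
\[
  \overline{\mu}(F) := \lim_{a \to 0^+} \frac1{\mu([a,1])} \int_a^1 F \, d\mu
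\]
exists, and one calls $T$ global-local mixing if, for all such $F$ and all
$g \in L^1(\mu)$,
\begin{equation} \label{intro-glm}
  \lim_{n\to\infty} \mu((F \circ T^n) g) = \overline{\mu}(F) \, \mu(g).
\end{equation}

Bonanno and Lenci \cite{bl}, building on \cite{bgl}, proved (\ref{intro-glm})
under a monotonicity condition on the branches, and for a smaller class of $F$
when $p=1$. Canestrari and Lenci \cite{cl} treated more general maps, for
uniformly global observables. Coates and Melbourne \cite{cm} removed both
restrictions of \cite{bl}, and also covered non-Markov maps and maps with
several indifferent fixed points. Their proof rests on operator renewal theory
\cite{g,mt}. All these results concern the iterates of one map and give
sufficient conditions on $F$.

In this paper we strengthen the theorem of \cite{bl} in three ways.
\begin{itemize}
\item \emph{The map may change at every step.} Global-local mixing holds for
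compositions $T_n \circ \cdots \circ T_1$ of maps with different branches and
indices, in any order (Theorem \ref{main-thm}). For instance, a sequence of LSV
maps with indices $p_n \in [1,\infty)$ is global-local mixing if and only if
$\sum_n x^{p_n} = \infty$ for all $x>0$.

\item \emph{The evolved densities are identified.} If $T_n$ has parameters
$\kappa_n, p_n$, then, under a condition on the indices which is void when they
are all equal, every probability density becomes $L^1$-close at time $n$ to the
normalization of
\begin{equation} \label{intro-prof}
  \Big( 1 + \sum_{j \le n} p_j \kappa_j x^{p_j} \Big)^{-1}
\end{equation}
(Theorem \ref{thm-prof}).

\item \emph{The class of observables is exactly the right one.} For a single map
of any index $p \ge 1$, the limit in (\ref{intro-glm}) exists, for some $g$ with
$\mu(g) \ne 0$, if and only if $F$ is global. The same is true for all
compositions of constant index (Corollary \ref{cor}).
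\end{itemize}
One may ask whether mixing holds for every sequence of Pomeau-Manneville maps
with uniform expansion and distortion constants that keeps pushing points away
from 0, and whether the converse holds for every sequence of LSV maps with
indices in a compact subset of $(1,\infty)$. Both answers are negative (Theorem
\ref{thm-ex}). Unlike \cite{cm}, we only consider full increasing branches and one
indifferent fixed point. We do not discuss rates.

Compositions of intermittent maps have mostly been studied when indices below 1
are present \cite{ahntv,kl,bqt}. For rates of memory loss of a single LSV map in
infinite measure, see \cite{kw}. For a single map with $p>1$, the profile
(\ref{intro-prof}) is a density version of the Dynkin-Lamperti law of Thaler
\cite{t98}, and it appears in the physics literature \cite{ab}.

In our setting there is neither an invariant measure nor a first-return map.
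As in \cite{bgl,bl}, we follow densities that remain monotonic, an idea that goes
back to \cite{ly} for piecewise convex maps. We observe that one change of
variable makes all our maps piecewise convex. This amounts to a one-sided cone
condition on logarithmic derivatives; cf.\ the cones of \cite{cl}. The main new
step is an estimate of the flow of mass through each point, which replaces
exactness. The profile is then determined by conservation of mass and Tauberian
arguments, in the spirit of classical renewal theory \cite[Ch.~9]{r}, \cite{e}.

Section \ref{sec-setup} contains the statements and some examples. Section
\ref{sec-convex} deals with piecewise convex maps, and Section \ref{sec-pf}
derives the main theorems from that case. Three technical lemmas are proved in
the Appendix.

\section{Setup and results}
\label{sec-setup}

Let $m$ be the Lebesgue measure on $(0,1]$ and $L^1 := L^1(m)$. We consider maps
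$T_n : (0,1] \to (0,1]$, $n \ge 1$, for which there are constants $b \in (0,1)$,
$\Lambda>1$ and $K>0$, independent of $n$, such that:
\begin{itemize}
\item[(A1)] $(0,1]$ has a finite or countable partition mod $m$ into intervals
$I_{n,j}$, $j \ge 0$. On each of them $T_n$ extends to an increasing
homeomorphism $\overline{I_{n,j}} \to [0,1]$, twice differentiable in the interior.
\item[(A2)] The interior of $I_{n,0}$ contains $(0,b]$, $T_n$ is strictly convex on
$[0,b]$, and $T_n'(0)=1$.
\item[(A3)] $T_n' \ge \Lambda$ on $[b,1)$, in the interior of every $I_{n,j}$.
\item[(A4)] $|T_n''| \le K (T_n')^2$ in the interior of every $I_{n,j}$.
\end{itemize}
Set $T^{(n)} := T_n \circ \cdots \circ T_1$ and let $P^{(n)}$ be its transfer
operator relative to $m$, so that $m((F \circ T^{(n)}) g) = m(F \, P^{(n)} g)$.

For $r \ge 1$, let $d\mu_r := x^{-r} dx$ and let $\go_r$ be the space of all
$F \in L^\infty$ for which
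\[
  \overline{\mu}_r(F) := \lim_{a \to 0^+} \frac1{\mu_r([a,1])} \int_a^1 F \, d\mu_r
\]
exists. Also, let $\go_*$ be the space of all $F \in L^\infty$ for which
$\overline{F} := \lim_{a\to0^+} a^{-1} \int_0^a F \, dm$ exists. The next lemma is a
variant of a lemma of \cite[Sect.~3]{bl}; see Appendix \ref{app-avg}.

\begin{lemma} \label{lem-avg}
For every $r>1$, $\go_r = \go_*$ and $\overline{\mu}_r(F) = \overline{F}$.
\end{lemma}

So the global observables are the same for all indices above 1, and it makes
sense to ask about mixing when the index varies.

\begin{definition}
The sequence $(T_n)$ is \textbf{fully global-local mixing} relative to $\mu_r$ if,
for all $F \in \go_r$ and $g \in L^1$,
\begin{equation} \label{glm}
  \lim_{n\to\infty} m((F \circ T^{(n)}) g) = \overline{\mu}_r(F) \, m(g).
\end{equation}
The class $\go_r$ is \textbf{maximal} if it contains every $F \in L^\infty$ such that
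the limit on the left exists for some $g \in L^1$ with $m(g) \ne 0$.
\end{definition}

Replacing $m$ and $L^1$ with $\mu_r$ and $L^1(\mu_r)$ gives the same notions, since
the density of $\mu_r$ can be absorbed in $g$.

For $x \in (0,b]$ put $v_n(x) := (T_n(x) - x)/x$. Our first hypothesis says that
$T_n(x)-x$ decays at least quadratically between any two scales:
\begin{itemize}
\item[(H1)] There is $C$ such that $v_n(x)/x \le C \, v_n(y)/y$ for all $n$ and
$0 < x \le y \le b$.
\end{itemize}
It holds whenever $v_n(x)$ is uniformly comparable to $\kappa_n x^{p_n}$, for
some $\kappa_n>0$ and $p_n \ge 1$.

\begin{theorem} \label{main-thm}
Assume {\rm (A1)-(A4)} and {\rm (H1)}, and let $r>1$. Then $(T_n)$ is fully
global-local mixing relative to $\mu_r$ if and only if
\begin{equation} \label{div}
  \sum_{n} v_n(x) = \infty \quad \text{for all } x \in (0,b].
\end{equation}
\end{theorem}

For the finer results we need power laws:
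\begin{itemize}
\item[(H2)] $v_n(x) = \kappa_n x^{p_n} (1+o(1))$ as $x \to 0^+$, uniformly in $n$,
where $\kappa_n$ and $p_n$ lie in compact subsets of $(0,\infty)$ and $[1,\infty)$,
respectively. Moreover, $T_n''(x) \le C x^{p_n - p_-}$ on $(0,b)$, where
$p_- := \inf_n p_n$.
\end{itemize}
By (A4), $T_n' \le e^K$ on $I_{n,0}$, so the bound on $T_n''$ is automatic when
$p_n$ is constant. Since $v_n$ is increasing, (H2) implies (H1) and (\ref{div}).
Define
\[
  \omega_n(x) := \sum_{j=1}^n p_j \kappa_j x^{p_j}, \qquad
  \chi_n := \frac{(1+\omega_n)^{-1}}{m((1+\omega_n)^{-1})},
\]
and let $\delta_n>0$ be the solution of $\omega_n(\delta_n)=1$. We distinguish two
regimes.
\begin{itemize}
\item[(I)] For some $\eta>0$, no $p_n$ lies in $(1,1+\eta)$. Furthermore,
$R_n = n^{o(1)}$, where $R_n-1$ is the length of the longest run of consecutive
terms larger than 1 in $p_1, \ldots, p_n$.
\item[(II)] $p_->1$ and $\omega(\xi) := \lim_n \omega_n(\delta_n \xi)$ exists for all
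$\xi>0$.
\end{itemize}

\begin{theorem} \label{thm-prof}
Assume {\rm (A1)-(A4)}, {\rm (H2)} and one of {\rm (I)}, {\rm (II)}. Then:
\begin{itemize}
\item[(a)] $\| P^{(n)} g - m(g) \chi_n \|_1 \to 0$ for all $g \in L^1$.
\item[(b)] In case {\rm (I)}, $(T_n)$ is fully global-local mixing relative to
$\mu_1$, and $\go_1$ is maximal.
\item[(c)] In case {\rm (II)}, $(T_n)$ is fully global-local mixing relative to
$\mu_r$, for $r>1$. The class $\go_r = \go_*$ is maximal if and only if
\begin{equation} \label{mellin}
  \int_0^\infty \frac{\xi^{is}}{1+\omega(\xi)} \, d\xi \ne 0
  \quad \text{for all } s \in \R.
\end{equation}
\end{itemize}
\end{theorem}

If $p_n \equiv 1$, then (I) holds. If $p_n \equiv p>1$, then (II) holds with
$\omega(\xi) = \xi^p$, and the integral in (\ref{mellin}) equals
$(\pi/p) / \sin(\pi(1+is)/p)$, which never vanishes. Hence:

\begin{corollary} \label{cor}
Assume {\rm (A1)-(A4)} and {\rm (H2)}, with $p_n \equiv p \ge 1$. Let
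$F \in L^\infty$ and $g \in L^1$, with $m(g) \ne 0$. Then $m((F \circ T^{(n)}) g)$
converges if and only if $F \in \go_p$, and the limit is $\overline{\mu}_p(F) m(g)$.
\end{corollary}

The last result shows that (H1) cannot be dropped from Theorem \ref{main-thm},
and that (\ref{mellin}) can fail.

\begin{theorem} \label{thm-ex}
\begin{itemize}
\item[(a)] There is a sequence satisfying {\rm (A1)-(A4)} and (\ref{div}), with
$T_n(x) = x + x^2 + o(x^2)$ for each $n$, which is not fully global-local mixing
relative to any $\mu_r$.
\item[(b)] For every $p>1$ there are a sequence of LSV maps with indices in
$\{p,2p,3p\}$ and a number $s \ne 0$ such that $F(x) := \cos(s \log x)$, which is
not in $\go_*$, satisfies $m((F \circ T^{(n)}) g) \to 0$ for all $g \in L^1$.
\end{itemize}
\end{theorem}

\subsection{Single maps, random compositions and other examples}

\paragraph{1. A single map.} Let $T$ satisfy assumptions (A1)-(A4) of \cite{bl},
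with index $p$; assumption (A5) of that paper is not needed. Then Corollary
\ref{cor} applies to $T_n \equiv T$. By Thaler's theorem (see \cite{t83} and
\cite[Thm.~2.1]{bl}), the invariant density is $H(x)/x^p$, with $H$ positive and
continuous on $[0,1]$. So $\mu$ and $\mu_p$ have the same global observables and
averages, which gives the converse of (\ref{intro-glm}).

\paragraph{2. Finitely many maps, in any order.} Take finitely many maps as in
example 1. Every sequence formed with them satisfies (A1)-(A4), (H1) and
(\ref{div}). It is therefore fully global-local mixing relative to $\mu_r$, $r>1$.

\paragraph{3. Periodic and random compositions.} Assume (H2) with $p := p_- > 1$,
and suppose that $\{ n : p_n < p+\eps \}$ has positive lower density for every
$\eps>0$. Then $n \delta_n^{p+\eps}$ is bounded, so the terms with
$p_j \ge p + 2\eps$ contribute $O(\delta_n^\eps)$ to $\omega_n(\delta_n) = 1$. Hence
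(II) holds with $\omega(\xi) = \xi^p$.

Now suppose that each map of example 2 satisfies $T''(x) = O(x^{q-1})$ at 0, where
$q$ is its index. Compose the maps periodically, or choose them independently with
fixed positive probabilities. Let $p$ be the least index used. Almost surely, the
previous paragraph applies if $p>1$, and (I) holds with $R_n = O(\log n)$ if $p=1$.
In both cases the conclusion of Corollary \ref{cor} holds.

\paragraph{4. Unbounded indices.} LSV and classical PM maps are piecewise convex,
so Theorem \ref{thm-cv} below applies to them with no bound on $p_n \ge 1$.
Indeed, on the whole first branch $v_n(\xi)$ equals $(2\xi)^{p_n}$ or $\xi^{p_n}$
and is at most 1. The function $w_n$ of Section \ref{sec-convex} satisfies
$w_n(x)/x = v_n(\xi) / (\xi (1+v_n(\xi))^2)$ at $x = T_n(\xi)$, so (B2) holds with
$\beta=1$ and $C_0=4$. Such a sequence is fully global-local mixing relative to
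$\mu_r$, $r>1$, if and only if $\sum_n x^{p_n} = \infty$ for all $x>0$. This is true
if $p_n = o(\log n)$ and false if $p_n \ge c \log n$ with $c>0$.

\section{Piecewise convex maps}
\label{sec-convex}

In this section $(T_n)$ satisfies (A1), with inverse branches $\phi_{n,j}$. We set
\[
  \theta_n := \phi_{n,0}, \qquad w_n(x) := 1 - \frac{\theta_n(x)}x, \qquad
  W_n := \sum_{j=1}^n w_j ,
\]
and use the following assumptions. Monotonicity is always meant in the weak sense.
\begin{itemize}
\item[(B1)] Every $\phi_{n,j}$ is concave, $\theta_n(0)=0$ and $\theta_n'(0)=1$.
\item[(B2)] There are $\beta, C_0 \ge 1$ such that
$w_n(x)/x^\beta \le C_0 \, w_n(y)/y^\beta$ for all $n$ and $0<x \le y \le 1$.
\item[(B3)] $w_n(x) = \kappa_n x^{p_n}(1+o(1))$ as $x \to 0^+$, uniformly in $n$,
with $\kappa_n, p_n$ as in (H2).
\end{itemize}
By (B1), $\theta_n' \le 1$ and $w_n$ is increasing, with values in $[0,1)$. It is thus
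enough to check (B2) for small $y$. In particular, (B1) and (B3) imply (B2) with
$\beta = p_-$.

Let $\rho_0$ be a decreasing probability density and $\rho_n := P^{(n)} \rho_0$. Then
\[
  \rho_n = \theta_n' \, (\rho_{n-1} \circ \theta_n) + \gamma_n, \qquad
  \gamma_n := \sum_{j \ge 1} \phi_{n,j}' \, (\rho_{n-1} \circ \phi_{n,j}).
\]
By (B1) and induction, $\rho_n$ and the reinjected density $\gamma_n$ are decreasing.
Put $\gamma_0 := \rho_0$ and $\theta_{j,n} := \theta_{j+1} \circ \cdots \circ \theta_n$,
with $\theta_{n,n}$ the identity. For $0 \le k \le n$,
\begin{equation} \label{duh}
  \rho_n = \theta_{k,n}' \, (\rho_k \circ \theta_{k,n})
  + \sum_{j=k+1}^n \theta_{j,n}' \, (\gamma_j \circ \theta_{j,n}).
\end{equation}
We also write
\[
  M_n(x) := \int_0^x \rho_n, \quad N_n(x) := \int_x^1 \rho_n, \quad
  \Gamma_n(x) := \int_0^x \gamma_n, \quad
  J_n(x) := \int_{\theta_n(x)}^x \rho_{n-1}.
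\]
Integrating the above identities gives
\begin{align}
  N_n(x) - N_{n-1}(x) &= J_n(x) - \Gamma_n(x), \label{bal} \\
  M_n(x) &= \sum_{j=0}^n \Gamma_j(\theta_{j,n}(x)). \label{mass}
\end{align}

\begin{theorem} \label{thm-cv}
Under {\rm (B1)-(B2)}, $(T_n)$ is fully global-local mixing relative to $\mu_r$,
$r>1$, if and only if $W_n(x) \to \infty$ for all $x \in (0,1]$.
\end{theorem}

\begin{theorem} \label{thm-cv2}
Assume {\rm (B1)} and {\rm (B3)}. Suppose that, for some numbers $q_j>0$,
\begin{equation} \label{reg}
  \gamma_j(x) = q_j (1+o(1)) \quad \text{as } x \to 0^+,
  \text{ uniformly in } j \ge 0.
\end{equation}
\begin{itemize}
\item[(a)] In case {\rm (I)}, for every $\sigma \in (0,\frac12)$,
\[
  \liminf_{n\to\infty} \ \inf_{n^{\sigma-1} \le x \le n^{-\sigma}}
  x \rho_n(x) \log n \ \ge \ 1.
\]
\item[(b)] In case {\rm (II)}, $\delta_n \rho_n(\delta_n \xi) \to \Phi(\xi) :=
c_\omega / (1+\omega(\xi))$ locally uniformly on $(0,\infty)$, where $c_\omega$ is
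such that $\int_0^\infty \Phi = 1$.
\end{itemize}
\end{theorem}

Both theorems depend on the next lemma, which says that the mass moves towards 0.

\begin{lemma} \label{main-lem}
Assume {\rm (B1)-(B2)}. For every $A \ge 1$ there is $C_A$ such that, if
$0<y<a \le 1/(4C_0)$ and $W_n(y) \ge A$, then
\[
  N_n(a) \le \frac{C_0}A + \frac{C_A}{\Delta(y,a)}, \qquad
  \Delta(y,a) := \begin{cases}
    \log (a/y), & \beta>1, \\[2pt]
    \log \dfrac{\log(e/y)}{\log(e/a)}, & \beta=1.
  \end{cases}
\]
\end{lemma}

\proof Fix $x \in [y,a]$. By (B2), $w_j(x) \le C_0 x \le \frac14$. Since
$W_n(x) \ge A$, there is $k<n$ with
\[
  A \le \sum_{j=k+1}^n w_j(x) \le A+1.
\]
All sums in this proof are over $k<j \le n$. By concavity, for $\xi \le x/2$,
\[
  \theta_j'(\xi) \ge \frac{\theta_j(x) - \theta_j(x/2)}{x/2}
  \ge 1 - 2w_j(x) \ge e^{-4 w_j(x)}.
\]
Hence $\theta_{j,n}'(x/2) \ge e^{-4(A+1)}$ for $k \le j \le n$. Set
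$B := e^{4(A+1)} x \rho_n(x/2)$. By (\ref{duh}) and monotonicity,
\begin{equation} \label{back}
  x \rho_j(x/2) \le B \quad (k \le j \le n), \qquad
  x \sum \gamma_j(x) \le B.
\end{equation}
As $\theta_j(x) \ge x/2$, we get $J_j(x) \le w_j(x) B$, so
$\sum J_j(x) \le (A+1)B$. Then (\ref{bal}) gives
\begin{equation} \label{low}
  N_{j-1}(x) \ge N_n(x) - (A+1)B \qquad (k<j \le n).
\end{equation}

Now let $\xi \in [x,1)$. Sum (\ref{bal}) at $\xi$ and at $x$, and subtract. Using
(\ref{back}),
\[
  \sum J_j(\xi) = \sum J_j(x) + \int_x^\xi (\rho_k - \rho_n)
  + \sum \int_x^\xi \gamma_j \ \le \ 1 + (A+2) B \, \frac{\xi}x .
\]
On the other hand, by (B2),
\[
  J_j(\xi) \ge \xi w_j(\xi) \rho_{j-1}(\xi)
  \ge C_0^{-1} \xi^{\beta+1} x^{-\beta} w_j(x) \rho_{j-1}(\xi).
\]
Combine the two bounds, multiply by $C_0 x^\beta \xi^{-\beta-1}$ and integrate over
$\xi \in [x,1]$:
\[
  \sum w_j(x) N_{j-1}(x) \le C_0 + C_0 (A+2) B \int_1^{1/x} s^{-\beta} ds.
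\]
Let $E_\beta(x) := 1 + \int_1^{1/x} s^{-\beta} ds$. In view of (\ref{low}), for a
constant $C_A'$ depending only on $A$ and $C_0$,
\[
  N_n(a) - \frac{C_0}A \le N_n(x) - \frac{C_0}A
  \le C_A' \, x E_\beta(x) \, \rho_n(x/2).
\]
Finally, divide by $x E_\beta(x)$ and integrate over $x \in [y,a]$. The right side
gives at most $2C_A'$. The lemma follows, because $E_1(x) = \log(e/x)$ and $E_\beta$
is bounded for $\beta>1$. \qed

\proofof{Theorem \ref{thm-cv}} Suppose that $W_n \to \infty$ pointwise. In Lemma
\ref{main-lem} let $n \to \infty$, then $y \to 0$, then $A \to \infty$. We obtain
$N_n(a) \to 0$ for all $a>0$.

Take $F \in \go_*$. Subtracting a constant, we may assume $\overline{F}=0$. Given
$\eps>0$, choose $a$ with $|\int_0^z F| \le \eps z$ for $z \le a$. The decreasing
function $\rho_n 1_{(0,a)}$ is a superposition of indicators of intervals $(0,z)$ with
$z \le a$, namely its superlevel sets. By Fubini's theorem, as in \cite{bl},
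\[
  |m(F \rho_n)| \le \eps M_n(a) + \|F\|_\infty N_n(a).
\]
So (\ref{glm}) holds for all decreasing densities. These span a dense subspace of
$L^1$, hence (\ref{glm}) holds for all $g$.

Conversely, suppose that $W_n(x)$ is bounded for some $x$. Then
$c := \prod_j (1-w_j(x)) > 0$ and $\theta_{0,n}(x) \ge cx$. So every $T^{(n)}$ maps
$[cx/2,cx]$ into $[cx/2,x]$, and (\ref{glm}) fails for $F = 1_{[cx/2,x]}$ and $g=1$.
\qed

For case (I) we need a renewal-type lemma, which is proved in Appendix
\ref{app-taub}.

\begin{lemma} \label{lem-taub}
Let $t_n, y_n \to \infty$ with $\log y_n = o(\log t_n)$, and let $Q_n$ be finite
measures on $[0,t_n]$. Suppose that
\[
  S_n(s) := \int_{[s,\infty)} \frac{Q_n(du)}{y_n + u - s}
\]
is at most 2 on $[0,t_n]$ for large $n$, and tends to 1 uniformly on $[0,t_n/2]$.
Then, for every $\sigma \in (0,1)$, $Q_n([0,L]) = (1+o(1)) L/\log t_n$ uniformly for
$t_n^\sigma \le L \le t_n/2$.
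\end{lemma}

\proofof{Theorem \ref{thm-cv2}\emph{(a)}} Let $t_n$ be the sum of the $\kappa_j$ with
$j \le n$ and $p_j=1$. By the definition of $R_n$,
\begin{equation} \label{runs}
  k-j \le C R_n (1 + t_k - t_j) \qquad (0 \le j \le k \le n).
\end{equation}
In particular $t_n = n^{1+o(1)}$. Set $y_n := (R_n \log n)^{1/\eta} = n^{o(1)}$. For
$\xi \le 1/y_n$, the quantity
\[
  \frac1{\theta_i(\xi)} - \frac1\xi = \frac{w_i(\xi)}{\xi (1-w_i(\xi))}
\]
is $\kappa_i(1+o(1))$ if $p_i=1$ and $O(y_n^{-\eta}) = o(1/R_n)$ otherwise. We sum
along a backward orbit and use (\ref{runs}). This gives
$1/\theta_{j,k}(x) = (1+o(1)) (1/x + t_k - t_j)$. So, by (\ref{reg}),
\begin{equation} \label{crit}
  \Gamma_j(\theta_{j,k}(x)) = \frac{(1+o(1)) \, q_j}{1/x + t_k - t_j}
\end{equation}
as $n \to \infty$, uniformly for $j \le k \le n$ and $x \le 1/y_n$.

Let $Q_n$ be the sum of point masses $q_j$ at $t_n - t_j$, for $0 \le j \le n$. Given
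$s \in [0,t_n]$, let $k \le n$ be the largest index with $t_k \le t_n - s$. Then
$t_n - s - t_k = O(1)$, so (\ref{mass}) and (\ref{crit}) yield
\[
  S_n(s) = (1+o(1)) \, M_k(1/y_n).
\]
If $s \le t_n/2$, then $W_k(4A/t_n) \ge A$ for any fixed $A$ and large $n$. Also,
$\Delta(4A/t_n, 1/y_n) \to \infty$ for $\beta=1$. By Lemma \ref{main-lem},
$M_k(1/y_n) \to 1$ uniformly in such $s$. Thus Lemma \ref{lem-taub} applies.

Take any sequence $x = x_n \in [n^{\sigma-1}, n^{-\sigma}]$. By that lemma,
$x \log n \; Q_n([0,s/x]) \to s$ for all $s>0$. Fix $\lambda>1$ and $A>0$. By the
monotonicity of $\rho_n$, (\ref{mass}) and (\ref{crit}),
\begin{align*}
  (\lambda-1) \, x \rho_n(x) \log n
  &\ge \log n \sum_{j \le n \,:\, t_n - t_j \le A/x}
  \big[ \Gamma_j(\theta_{j,n}(\lambda x)) - \Gamma_j(\theta_{j,n}(x)) \big] \\
  &\longrightarrow \int_0^A \Big( \frac1{1/\lambda + s} - \frac1{1+s} \Big) ds .
\end{align*}
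The integral tends to $\log \lambda$ as $A \to \infty$. Letting $\lambda \to 1$ ends
the proof. \qed

For case (II) we use Wiener's theorem \cite[Ch.~9]{r}: \emph{if the Fourier
transform of $h \in L^1(\R)$ has no real zeros, the translates of $h$ span a dense
subspace of $L^1(\R)$.}

\medskip

\proofof{Theorem \ref{thm-cv2}\emph{(b)}} The increasing convex functions
$\xi \mapsto \omega_n(\delta_n \xi)$ lie between $\xi^{p_-}$ and $\xi^{p_+}$, where
$p_+ := \sup_n p_n$. The same is true of $\omega$, which is continuous, and the
convergence is locally uniform. Clearly $\delta_n$ decreases to 0. Since
$(\delta_n/\delta_{n+1})^{p_-} \le \omega_{n+1}(\delta_n) = 1+o(1)$, we have
\begin{equation} \label{ratio}
  \delta_{n+1}/\delta_n \to 1.
\end{equation}
Put $\tau_0 := 0$ and $\tau_j := \delta_n/\delta_j$ for $j \ge 1$. These points depend
on $n$. By (\ref{ratio}), their mesh in any bounded interval tends to 0 as
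$n \to \infty$.

By (B3), $W_n(\delta_n \xi) \to V(\xi) := \int_0^\xi \omega(y) \, dy/y$, uniformly for
bounded $\xi$. It follows that, uniformly for bounded $\xi$,
\begin{equation} \label{unif}
  \max_{0 \le j \le n} | W_j(\delta_n \xi) - V(\tau_j \xi) | \to 0.
\end{equation}
Indeed, for large $j$ one writes $\delta_n \xi = \delta_j \tau_j \xi$, and for bounded
$j$ both terms tend to 0. Moreover, $V$ is unbounded. Lemma \ref{main-lem}, with
$\beta = p_-$, $a = \delta_n \xi$ and $y = \delta_n \xi_0$, where $V(\xi_0)>A$, gives
\begin{equation} \label{tight}
  \lim_{\xi \to \infty} \liminf_{n \to \infty} M_n(\delta_n \xi) = 1.
\end{equation}

\emph{Step 1: backward orbits.} Fix $\xi>0$ and set
$z_j := \theta_{j,n}(\delta_n \xi)/\delta_n$, so that
$z_{j-1} = z_j (1 - w_j(\delta_n z_j))$. Each $w_j$ is increasing and
$\max_j w_j(\delta_n \xi) \to 0$. Therefore (\ref{unif}) gives, uniformly in
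$0 \le i<j \le n$,
\[
  \int_{\tau_i}^{\tau_j} \frac{\omega(\tau z_i)}{\tau} \, d\tau - o(1)
  \le \log \frac{z_j}{z_i} \le
  \int_{\tau_i}^{\tau_j} \frac{\omega(\tau z_j)}{\tau} \, d\tau + o(1).
\]
The integrands are uniformly bounded. So the piecewise linear interpolations of
$\tau_j \mapsto \log z_j$ are relatively compact in $C([0,1])$, and every limit point
$\log z$ solves
\[
  \partial_\tau \log z = \omega(\tau z)/\tau, \qquad z(1) = \xi.
\]
This problem has a unique solution $z(\tau,\xi)$, because
$u(s,\xi) := e^{-s} z(e^{-s},\xi)$ satisfies $\partial_s u = -u(1+\omega(u))$, that is,
\begin{equation} \label{u}
  \int_{u(s,\xi)}^\xi \frac{dy}{y (1+\omega(y))} = s.
\end{equation}
Also, $z(\tau,\xi) \ge \xi e^{-V(\xi)}$. Thus $z_j = (1+o(1)) z(\tau_j,\xi)$ uniformly
in $j$. By (\ref{mass}) and (\ref{reg}),
\begin{equation} \label{sum}
  M_n(\delta_n \xi) = (1+o(1)) \sum_{j=0}^n \delta_n q_j \, z(\tau_j,\xi).
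\end{equation}

\emph{Step 2: a convolution equation.} Let $Q_n$ be the sum of point masses
$\delta_n q_j$ at $\tau_j$, over all $j \ge 0$, including $j>n$. Applying (\ref{sum})
at time $k$ with $\xi=1$ shows that $\delta_k \sum_{j \le k} q_j \le C$. Hence
$\limsup_n Q_n([0,\sigma]) \le C\sigma$ for all $\sigma>0$. Pass to any subsequence
along which $Q_n$ converges vaguely on $[0,\infty)$, say to $Q$. Then
$Q([0,\sigma]) \le C\sigma$. So $Q$ has no atom at 0, and the image $\nu$ of
$\tau^{-1} Q(d\tau)$ under $s = -\log \tau$ is a measure on $\R$ that is uniformly
bounded on unit intervals.

Let $t \in \R$ not be an atom of $\nu$, and let $k = k(n)$ be the largest index with
$\tau_k \le e^{-t}$. Then $k \to \infty$ and $\tau_k \to e^{-t}$. By (\ref{sum}) at time
$k$,
\begin{equation} \label{lim}
  M_k(\delta_k \xi) = \frac{1+o(1)}{\tau_k} \int_{[0,\tau_k]}
  z \Big( \frac\tau{\tau_k}, \xi \Big) Q_n(d\tau)
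  \ \longrightarrow \int_{(t,\infty)} u(s-t,\xi) \, \nu(ds).
\end{equation}
For $s>0$, $u(s,\xi)$ increases to a finite limit $h(s)$ as $\xi \to \infty$, by
(\ref{u}). Put $h := 0$ on $(-\infty,0]$. From (\ref{tight}) and monotone convergence,
\begin{equation} \label{conv}
  \int_\R h(s-t) \, \nu(ds) = 1 \quad \text{for a.e. } t \in \R.
\end{equation}

\emph{Step 3: its solution.} The change of variable (\ref{u}) gives
\begin{equation} \label{int-u}
  \int_0^\infty u(s,\xi) \, ds = \int_0^\xi \frac{dy}{1+\omega(y)}, \qquad
  \int_\R h = \frac1{c_\omega}.
\end{equation}
Since $h$ is positive and strictly decreasing on $(0,\infty)$, we have
$\int h(s) \sin(ys) \, ds > 0$ for all $y>0$. So the Fourier transform of $h$ has no
real zeros. By (\ref{conv}), the convolution of $\nu - c_\omega \, ds$ with any
continuous function of compact support is a bounded function orthogonal to all
translates of $h$. By Wiener's theorem it vanishes. Hence $\nu = c_\omega \, ds$,
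whatever the subsequence.

Now (\ref{lim}) with $t=0$ and (\ref{int-u}) give
$M_n(\delta_n \xi) \to \int_0^\xi \Phi$. These functions of $\xi$ are concave and the
limit is $C^1$, so the derivatives converge locally uniformly. \qed

\section{Proofs of the main theorems}
\label{sec-pf}

Let $(T_n)$ satisfy (A1)-(A4). We reduce to Section \ref{sec-convex} by means of the
diffeomorphism
\[
  \Psi(x) := \frac{e^{Dx}-1}{e^D-1}, \qquad D := \frac{K}{1-1/\Lambda}.
\]
A tilde marks the objects associated with
$\tilde T_n := \Psi \circ T_n \circ \Psi^{-1}$. The symbols $\theta_n$, $\rho_n$,
$\gamma_n$ and formula (\ref{duh}) keep their meaning for $T_n$ itself.

If $\phi$ is an inverse branch of $T_n$, then
$\log \tilde\phi'(\Psi(x)) = \log \phi'(x) + D\phi(x) - Dx$. The derivative of this
function is
\[
  - \frac{T_n''}{(T_n')^2} - D \Big( 1 - \frac1{T_n'} \Big),
  \quad \text{evaluated at } \phi(x).
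\]
It is non-positive by (A2) if $\phi(x)<b$, and by (A3)-(A4) otherwise. So
$(\tilde T_n)$ satisfies (B1).

By (A4), $T_n'(x) = 1+O(x)$ near 0, uniformly in $n$. Since
$T_n(x) - x = T_n(x) - T_n(\theta_n(x))$, the mean value theorem gives, uniformly in $n$,
\begin{equation} \label{wv}
  \tilde w_n(\Psi(x)) = (1+O(x)) \, \frac{x - \theta_n(x)}x = (1+O(x)) \, v_n(x)
  \qquad (x \to 0^+).
\end{equation}

\proofof{Theorem \ref{main-thm}} By (\ref{wv}), (H1) implies (B2) with $\beta=1$, and
(\ref{div}) is equivalent to $\tilde W_n \to \infty$ pointwise. Since $\Psi'$ is
continuous and $\Psi'(0)>0$, composition with $\Psi^{\pm1}$ preserves $\go_*$ and
$\overline{F}$. The assertion follows from Theorem \ref{thm-cv}. \qed

The next lemma, proved in Appendix \ref{app-dist}, provides condition (\ref{reg}).

\begin{lemma} \label{lem-dist}
Assume {\rm (A1)-(A4)} and {\rm (H2)}. If $\rho_0$ is positive and $C^1$ on $[0,1]$,
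the functions $\log \gamma_n$, $n \ge 0$, are uniformly Lipschitz on $(0,1)$.
\end{lemma}

\proofof{Theorem \ref{thm-prof}} Let $c := \Psi'(0)$. By (\ref{wv}), (B3) holds with
$\tilde\kappa_n = \kappa_n c^{-p_n}$. So $\tilde\delta_n = c\delta_n$, and conditions
(I) and (II) and the function $\omega$ are unchanged.

As $\|P^{(n)}\| = 1$, it is enough to prove \emph{(a)} for a set of densities with
dense span. We take those $\rho_0$ for which $\tilde\rho_0$ is positive, decreasing
and $C^1$ on $[0,1]$. We have $\rho_n = \Psi' \, (\tilde\rho_n \circ \Psi)$ and
$\gamma_n = \Psi' \, (\tilde\gamma_n \circ \Psi)$. By Lemma \ref{lem-dist}, Theorem
\ref{thm-cv2} applies to $\tilde\rho_n$. Its conclusions then hold for $\rho_n$ too.

\emph{Case} (I). With $t_n = n^{1+o(1)}$ defined as before,
$t_n x \le \omega_n(x) \le t_n x + C n x^{1+\eta}$ on $(0,1]$. So
$m((1+\omega_n)^{-1}) \le t_n^{-1} \log(1+t_n)$, and
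$1+\omega_n(x) = (1+o(1)) t_n x$ on $[n^{\sigma-1}, n^{-\sigma}]$. On this interval,
therefore, the three probability densities
\[
  \rho_n, \qquad \chi_n, \qquad \frac{1_{[1/n,1]}(x)}{x \log n}
\]
are all at least $(1-o(1))/(x \log n)$, a function whose integral there tends to
$1-2\sigma$. As $\sigma$ is arbitrary, their mutual $L^1$ distances tend to 0. This
proves \emph{(a)}. It also shows that, for all $F \in L^\infty$ and $g \in L^1$,
\[
  m((F \circ T^{(n)}) g) = \frac{m(g)}{\mu_1([1/n,1])} \int_{1/n}^1 F \, d\mu_1 + o(1).
\]
Since $F$ is bounded, these averages converge if and only if $F \in \go_1$, which
proves \emph{(b)}.

\emph{Case} (II). Extend all functions by 0 to $(1,\infty)$. The probability densities
$\delta_n \rho_n(\delta_n \xi)$ and $\delta_n \chi_n(\delta_n \xi)$ both converge
pointwise to $\Phi(\xi)$; for the normalization of the latter, use dominated
convergence. By Scheff\'e's lemma they converge in $L^1$, which proves \emph{(a)}.
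Hence, for all $F \in L^\infty$ and $g \in L^1$,
\begin{equation} \label{final}
  m((F \circ T^{(n)}) g) = m(g) \int_0^\infty F(\delta_n \xi) \Phi(\xi) \, d\xi + o(1).
\end{equation}

The first claim of \emph{(c)} follows from Theorem \ref{main-thm}. Assume
(\ref{mellin}), and suppose that the integral in (\ref{final}) tends to $\alpha$. The
functions $\psi \in L^1(0,\infty)$ such that
\[
  \lim_{\delta \to 0^+} \int_0^\infty F(\delta\xi) \psi(\xi) \, d\xi
  = \alpha \int_0^\infty \psi
\]
form a closed dilation-invariant subspace. It contains $\Phi$, by (\ref{ratio}) and
the continuity of dilations in $L^1$. By Wiener's theorem in the variable $\log \xi$,
it is the whole space. The choice $\psi = 1_{(0,1)}$ gives $F \in \go_*$.

Suppose instead that the integral in (\ref{mellin}) vanishes at some $s$, necessarily
non-zero. For $F(x) = \cos(s \log x)$ the right side of (\ref{final}) tends to 0. But
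$a^{-1} \int_0^a F = \mathrm{Re} \, (a^{is}/(1+is))$ has no limit, so
$F \notin \go_*$. \qed

\proofof{Theorem \ref{thm-ex}\emph{(a)}} Let $T_n(x) := 2x-1$ on $(\frac12,1]$ and
\[
  T_n(x) := x + \frac{x^2}{1+nx} + c_n \Big( x - \frac14 \Big)_+^3
  \quad \text{on } (0,\tfrac12],
\]
where $c_n \in [\frac{64}3,32]$ is determined by $T_n(\frac12)=1$. On the first branch
$0<T_n'' \le 50$. So (A1)-(A4) hold with $b=\frac38$, $\Lambda=2$, $K=50$, and so do
(\ref{div}) and (B1). We use the notation of Section \ref{sec-convex}, with
$\rho_0=1$. If the sequence were mixing, we would have $N_n(a) \to 0$, and hence
$\rho_n(a) \to 0$, for all $a>0$. We show that this is impossible.

Put $q_0 := 1$ and $q_j := \frac12 \rho_{j-1}(\frac12)$, so that $\gamma_j \le q_j$. The
map $T_j$ sends $(\theta_j(\frac12),\frac12)$, an interval of length bounded below,
onto $(\frac12,1)$. Hence, for some $c>0$,
\[
  c \, q_j \le J_j(\tfrac12) \le N_j(\tfrac12) = \Gamma_{j+1}(1)
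  \le 4 \, \Gamma_{j+1}(\tfrac14).
\]
Also $J_j(\frac14) \le \rho_{j-1}(\frac18)/j = o(1/j)$. Summing (\ref{bal}) at
$x=\frac14$, we find
\begin{equation} \label{blocks}
  \sum_{2^k \le j < 2^{k+1}} q_j \to 0 \qquad (k \to \infty).
\end{equation}

For $1/i \le x \le \frac12$ we have
$T_i(x) \ge (1+\frac1{2i}) x \ge \sqrt{(i+1)/i} \; x$. Therefore
\[
  \theta_{j,n}(\tfrac14) \le \max \Big\{ \frac1j, \sqrt{\frac{j+1}{n+1}} \Big\}
  \qquad (1 \le j \le n).
\]
The maxima of the right side over the dyadic blocks of $j \le n$ have a sum bounded
uniformly in $n$. Since $\theta_{j,n} \le \theta_{j',n}$ for $j \le j'$, the same bound
shows that $\theta_{j,n}(\frac14) \to 0$ for each fixed $j$. By (\ref{mass}) and
(\ref{blocks}),
\[
  M_n(\tfrac14) \le \sum_{j=0}^n q_j \, \theta_{j,n}(\tfrac14) \to 0.
\]
This contradicts $N_n(\frac14) \to 0$. \qed

\proofof{Theorem \ref{thm-ex}\emph{(b)}} Let $\zeta := 2-1/p > 1$ and
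\[
  f(\lambda) := (\lambda^3-\lambda) + \lambda^\zeta (\lambda^3-1)
  - \lambda^{3\zeta} (\lambda-1).
\]
We have $f(1)=0$, $f'(1)=4$ and $f(\lambda) \to -\infty$ as $\lambda \to \infty$. Fix a
zero $\lambda>1$ of $f$. Let $(A_1,A_2,A_3) := (A, A\lambda, A\lambda^3)$, where $A>0$
is such that $\prod_k (1+A_k) = 2$. Define
\[
  \omega(\xi) := \prod_{k=1}^3 (1 + A_k \xi^p) - 1 =: \sum_{k=1}^3 c_k \xi^{kp}.
\]
Then $c_k>0$ and $\omega(1)=1$. By partial fractions,
\[
  \int_0^\infty \frac{\xi^{is} \, d\xi}{1+\omega(\xi)}
  = \sum_{k=1}^3 \frac{A_k^{\zeta - is/p}}{\prod_{l \ne k} (A_k - A_l)}
  \int_0^\infty \frac{\xi^{is} \, d\xi}{1+\xi^p}.
\]
For $s := \pi p/\log\lambda$ we have $\lambda^{-is/p} = -1$. The sum is then a multiple
of $f(\lambda)$, so it vanishes.

It remains to realize $\omega$. Arrange the numbers
\[
  \Big( \frac{c_k}{kp \, 2^{kp} \, l} \Big)^{1/(kp)}, \qquad k \in \{1,2,3\}, \ l \ge 1,
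\]
in a decreasing sequence $(d_n)$, with repetitions. Let $T_n$ be the LSV map of index
$kp$, where $k$ is the label of $d_n$. Among $T_1,\ldots,T_n$ this map occurs
$c_k/(kp \, 2^{kp} d_n^{kp}) + O(1)$ times. Hence $\omega_n(d_n \xi) \to \omega(\xi)$
locally uniformly, and $\delta_n/d_n \to 1$. So (II) holds with this $\omega$, and the
last paragraph of the proof of Theorem \ref{thm-prof} applies. \qed

\appendix

\section{Appendix: Technical results}

\subsection{Proof of Lemma \ref{lem-avg}}
\label{app-avg}

Put $G(a) := \int_0^a F \, dm$ and $H(a) := \int_a^1 F \, d\mu_r$. After subtracting a
constant from $F$, we must show that $G(a) = o(a)$ if and only if
$H(a) = o(a^{1-r})$. The two implications follow from the integrations by parts
\begin{align*}
  H(a) &= G(1) - a^{-r} G(a) + r \int_a^1 x^{-r-1} G(x) \, dx, \\
  G(a) &= -a^r H(a) + r \int_0^a x^{r-1} H(x) \, dx.
\end{align*}
\qed

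\subsection{Proof of Lemma \ref{lem-taub}}
\label{app-taub}

We drop the index $n$ and write $\ell := \log t$. The bound $S \le 2$ extends to all of
$\R$. Integrating it over $[c-L,c+L]$ gives $Q([c,c+L]) \log(1+L/y) \le 4L$. Hence
\begin{equation} \label{apriori}
  Q(I) = O(|I|/\ell) \quad \text{for all intervals } I
  \text{ with } |I| \ge t^{\sigma/2}.
\end{equation}
Let $t^\sigma \le L \le t/2$. All estimates below are uniform in $L$. Averaging $S$
over $[0,L]$,
\[
  1+o(1) = \int k(u) \, Q(du), \qquad
  k(u) := \frac1L \log \frac{y+u}{y+(u-L)_+}.
\]
We split the integral and use (\ref{apriori}).
\begin{itemize}
\item The intervals $[0,L/\ell]$ and $(L,L+L/\ell]$ have mass $O(L/\ell^2)$, and
$k = O(\ell/L)$ there. They contribute $o(1)$.
\item On $(L/\ell,L]$ we have $Lk = \log L + o(\ell)$. With $E(L) := Q([0,L])/L$, this
part contributes $E(L) \log L + o(1)$.
\item On $(L+L/\ell,2L]$ we have $Lk = O(\log \ell)$. This part contributes $o(1)$.
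\item For $u>2L$ we have $k(u) = 1/u + O(L/u^2)$. This part contributes
$H(L)+o(1)$, where
\[
  H(L) := \int \frac{Q(du)}{\max\{u,L\}} = \int_L^\infty \frac{E(u)}u \, du.
\]
\end{itemize}
Thus $E(L) \log L + H(L) = 1+o(1)$. The function $Y(L) := (1-H(L))/\log L$ therefore
satisfies
\[
  E(L) = Y(L) + o(1/\ell), \qquad
  L \, Y'(L) = \frac{E(L) \log L + H(L) - 1}{\log^2 L} = o(1/\ell^2) \quad \text{a.e.}
\]
By (\ref{apriori}), $H(t/2) = O(1/\ell)$, so $Y(t/2) = (1+o(1))/\ell$. Integrating $Y'$
from $L$ to $t/2$ gives $Y(L) = (1+o(1))/\ell$, and the same follows for $E(L)$. \qed

\subsection{Proof of Lemma \ref{lem-dist}}
\label{app-dist}

We first show that there is $K_1$ such that
\begin{equation} \label{dist}
  | \theta_{j,n}''(x) / \theta_{j,n}'(x) | \le K_1
  \qquad (0 \le j \le n, \ b \le x < 1).
\end{equation}
With $x_i := \theta_{i,n}(x)$, the left side is at most
\begin{equation} \label{dsum}
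  \sum_{i=1}^n \frac{|T_i''(x_{i-1})|}{T_i'(x_{i-1})^2} \; \theta_{i,n}'(x).
\end{equation}
By convexity, $T_i'$ lies between the left and right difference quotients of $T_i$. So
(H2) yields $T_i'(\xi) - 1 = (p_i+1+o(1)) \, v_i(\xi)$ as $\xi \to 0^+$, uniformly in
$i$. Hence there is $b' \in (0,b)$ such that, for all $i$ and $\xi \le b'$,
\[
  T_i'(\xi) \ge \big( T_i(\xi)/\xi \big)^{p_- + 1/2}, \qquad
  \tfrac12 \kappa_i \xi^{p_i} \le v_i(\xi) \le 1.
\]

If $x_{i-1}>b'$, then $x_i - x_{i-1} \ge T_i(b') - b'$, which is bounded below. So the
number of such terms in (\ref{dsum}) is bounded, and each is at most $K$. The other
terms, if any, are those with $i \le i_0$, for some $i_0$ with $x_{i_0}>b'$. For them,
\[
  \theta_{i,n}'(x) \le (x_i/x_{i_0})^{p_- + 1/2} \le C x_i^{p_- + 1/2},
\]
and, since $x_i \le 2x_{i-1}$,
\[
  0 \le T_i''(x_{i-1}) \le C x_{i-1}^{p_i - p_-}
  \le C' (x_i - x_{i-1}) \, x_i^{-p_- - 1}.
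\]
Their sum is at most a constant times
$\sum_i (x_i - x_{i-1}) x_i^{-1/2} \le \int_0^1 \xi^{-1/2} d\xi$. This proves
(\ref{dist}).

Choose $L$ such that $\log \rho_0$ is $L$-Lipschitz and $K + (K_1+L)/\Lambda \le L$.
Suppose that $\log \gamma_j$ is $L$-Lipschitz for all $j \le n$. By (\ref{duh}) with
$k=0$ and (\ref{dist}), $\log \rho_n$ is $(K_1+L)$-Lipschitz on $[b,1)$. For $j \ge 1$,
the inverse branch $\phi_{n+1,j}$ maps $(0,1)$ into $[b,1)$. Its derivative is at most
$1/\Lambda$ and has a $K$-Lipschitz logarithm. So $\log \gamma_{n+1}$ is $L$-Lipschitz,
and the lemma follows by induction. \qed

\end{document}
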